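\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\QSL}{\mathit{QSL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\UPF}{\operatorname{UPF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The $p$-analog of the Fourier--Stieltjes algebra:\\ short proofs and a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs that Runde's space $B_p(G)$ is a dual space, grows as $p$ moves away from $2$, and lies contractively between $A_p(G)$ and the multiplier algebra of $A_p(G)$. For amenable $G$, it equals this multiplier algebra and contains $A_p(G)$ isometrically. We do not prove Runde's remaining assertion, that $B_p(G)$ is a Banach algebra for non-amenable $G$ and $p\neq2$. We show by example that a step in his proof of it is false. As a substitute, we describe a subspace of $B_p(G)$ for which all of his assertions hold for every $G$, and over which $B_p(G)$ is a Banach module.
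\end{abstract}

\section*{Introduction}

P.\ Eymard (\cite{Eym}) attached two function algebras to a locally compact group $G$: the Fourier algebra $A(G)$ and the Fourier--Stieltjes algebra $B(G)$. The first has an $L_p$-version, due to C.\ Herz (\cite{Her}). Throughout, scalars are complex, $p,r\in(1,\infty)$ satisfy $\frac1p+\frac1r=1$, and $\lambda$ is the left regular representation of $G$ on $L_r(G)$. The {\it Fig\`a-Talamanca--Herz algebra} $A_p(G)$ is the range of the map $\Lambda$ defined on the projective tensor product $L_r(G)\hat\otimes L_p(G)$ by
\[
 \Lambda(f\otimes g)(x)=\la\lambda(x)f,g\ra\qquad(x\in G),
\]
equipped with the quotient norm. Its {\it multiplier algebra} $\M(A_p(G))$ consists of the bounded continuous functions $u$ with $uA_p(G)\subset A_p(G)$, equipped with the operator norm.

As an $L_p$-version of $B(G)$, V.\ Runde (\cite{Run}) proposed the space $B_p(G)$ of coefficient functions of representations on quotients of subspaces of $L_r$-spaces. His main results read as follows:
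\begin{itemize}
\item[(A)] $B_p(G)$ is isometrically the dual of the algebra $\UPF_r(G)$ of universal pseudofunctions.
\item[(B)] If $q$ lies between $2$ and $p$, then $B_q(G)\subset B_p(G)$ contractively.
\item[(C)] The inclusions $A_p(G)\subset B_p(G)\subset\M(A_p(G))$ hold and are contractive.
\item[(D)] If $G$ is amenable, then $\PF_r(G)^*=B_p(G)=\M(A_p(G))$ with equal norms, and $A_p(G)\subset B_p(G)$ isometrically.
\item[(E)] $B_p(G)$ is a commutative Banach algebra under pointwise multiplication.
\end{itemize}

In Sections 1--3, we prove (A)--(D) in full, and hence (E) for amenable $G$. The proof consists of one lifting lemma, one ultraproduct, and Leptin's condition. It dispenses with the tensor norm of \cite{Run}, with Kwapie\'n's theorem (\cite{Kwa}), with universal representations, and with the results of Daws (\cite{Daw}) and Cowling (\cite{Cow}) quoted there.

{\it We fall short of the full theorem: we neither prove nor disprove {\rm(E)} for non-amenable $G$ and $p\ne2$.} Runde deduces (E) from \cite[Theorem 3.1]{Run}, which is also used in \cite{NR}. Its proof relies on an operator norm estimate that Example \ref{gap} refutes, and Example \ref{tree} shows that the obvious remedy is not always available. We know of no other proof of (E). In Section 4, we prove the product inequality when one factor comes from a {\it liftable} representation. The coefficient functions of these representations form a Banach algebra satisfying all of (A)--(E) for every $G$.

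Most of the ideas in Sections 1--4 are not new. Lemma \ref{trace} and Proposition \ref{mult} go back to Herz (\cite{Her}); the latter is Fell's absorption principle, as in \cite[Section 5]{Run}. The closest earlier route to (A) is a theorem of Cowling and Fendler (\cite[Theorem 2]{CF}), applied as in Elki\ae r's paper \cite{Elk}. We keep the ultraproduct idea behind it, but only need to show that one convex set is closed. The cut-off functions in the proof of (D) are Leptin's (\cite{Lep}), and their use for multipliers is classical (compare \cite{Cow}). Section 4 is close to the work of Gardella and Thiel (\cite{GT}) on representations on $L_p$-spaces. We have not seen the examples of Section 5 elsewhere.

\section{Representations on $\QSL_r$-spaces}

\begin{definition}
A {\it subquotient} of a Banach space $L$ is a space $S/T$, where $T\subset S\subset L$ are closed subspaces. A {\it $\QSL_r$-space} is a space isometric to a subquotient of an $L_r$-space. We write $(\pi,E)\in\Rep_r(G)$ if $E$ is a $\QSL_r$-space and $\pi$ is a strongly continuous homomorphism from $G$ into the invertible isometries of $E$. For $f\in L_1(G)$, we then put $\pi(f)\xi=\int f(x)\pi(x)\xi\,dx$.
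\end{definition}

We quote three classical results.
\begin{itemize}
\item[(Q1)] An ultraproduct of $L_r$-spaces is an $L_r$-space (\cite{Hei}).
\item[(Q2)] If $s$ lies between $2$ and $r$, then every $L_s$-space is a $\QSL_r$-space (\cite{BDK}, \cite{Her}; see also Lemma \ref{stable}).
\item[(Q3)] If $G$ is amenable, $C\subset G$ is compact, and $\epsilon>0$, then there is a compact set $V$ of positive left Haar measure with $|CV|\le(1+\epsilon)|V|$ (Leptin's condition, \cite{EG}).
\end{itemize}

All $\QSL_r$-spaces are reflexive, and their class is closed under subquotients and $\ell_r$-sums. It is closed under ultraproducts by (Q1), because $(S_\alpha/T_\alpha)_\U=(S_\alpha)_\U/(T_\alpha)_\U$.

Let $E=S/T$ with $S\subset L_r(X,\mu)$. By reflexivity, each $\xi\in E$ has a representative $\tilde\xi\in S$ of the same norm. By the Hahn--Banach theorem, each $\phi\in E^*$, viewed as a functional on $S$, has an extension $\tilde\phi\in L_p(X,\mu)$ of the same norm. These {\it lifts} need not depend linearly on $\xi$ and $\phi$, but $\la\tilde\xi,\tilde\phi\ra=\la\xi,\phi\ra$ holds for all $\xi$ and $\phi$.

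\begin{lemma}\label{trace}
Let $E$ be a $\QSL_r$-space, and let $Y$ be a measure space. Then there is a bilinear contraction
\[
 \tau\colon L_r(Y,E)\times L_p(Y,E^*)\to L_r(Y)\hat\otimes L_p(Y)
\]
with $\tau(f\otimes\xi,g\otimes\phi)=\la\xi,\phi\ra\,f\otimes g$.
\end{lemma}

\begin{proof}
It suffices to show that $\|\tau(\Xi,\Phi)\|\le\|\Xi\|\|\Phi\|$ for simple functions $\Xi$ and $\Phi$. Replacing their values by lifts changes neither side, so we may suppose that $E=L_r(X,\mu)$. Approximating these finitely many values by simple functions, we may further suppose that $\Xi=\sum_k f_k\otimes1_{X_k}$ and $\Phi=\sum_k g_k\otimes1_{X_k}$, with finitely many disjoint sets $X_k$ of finite measure. Then $\tau(\Xi,\Phi)=\sum_k\mu(X_k)f_k\otimes g_k$, and H\"older's inequality gives $\sum_k\mu(X_k)\|f_k\|\|g_k\|\le\|\Xi\|\|\Phi\|$.
\end{proof}

\section{$B_p(G)$ as a dual space}

\begin{definition}
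Let $K$ be the set of all functions $x\mapsto\la\pi(x)\xi,\phi\ra$, where $(\pi,E)\in\Rep_r(G)$, and $\xi\in E$ and $\phi\in E^*$ have norm at most one. Let
\[
 B_p(G)=\bigcup_{t>0}tK,\qquad \|u\|_{B_p}=\inf\{t>0:u\in tK\}.
\]
Let $\UPF_r(G)$ be the completion of $L_1(G)$ under
\[
 \|f\|_*=\sup\{\|\pi(f)\|:(\pi,E)\in\Rep_r(G)\}=\sup_{u\in K}\Big|\int fu\Big|.
\]
\end{definition}

Suppose that $u_n=\la\pi_n(\cdot)\xi_n,\phi_n\ra\in K$, and that $t_n\ge0$ with $\sum_n t_n\le1$. Then $\sum_nt_nu_n\in K$, since this is the coefficient function of the $\ell_r$-sum of the $\pi_n$ at the vectors $(t_n^{1/r}\xi_n)_n$ and $(t_n^{1/p}\phi_n)_n$. Hence $K$ is absolutely convex, and $A_p(G)\subset B_p(G)$ contractively.

\begin{remark}
The norm in \cite{Run} is the infimum of $\sum_n\|\xi_n\|\|\phi_n\|$ over all expansions into coefficient functions of cyclic representations. It equals ours: a series can be merged into one term as above, and restriction to $\overline{\pi(L_1(G))\xi}$, which contains $\xi$, makes a representation cyclic.
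\end{remark}

\begin{theorem}\label{dual}
The set $K$ is weak$^*$ closed in $L_\infty(G)$, and {\rm(A)} and {\rm(B)} hold.
\end{theorem}

\begin{proof}
Let $u\in L_\infty(G)$ be the weak$^*$ limit, along an ultrafilter $\U$, of functions $u_\alpha=\la\pi_\alpha(\cdot)\xi_\alpha,\phi_\alpha\ra\in K$. On the $\QSL_r$-space $E=(E_\alpha)_\U$, the group acts by the isometries $\pi(x)=(\pi_\alpha(x))_\alpha$, though perhaps not continuously. The family $(\phi_\alpha)_\alpha$ defines a functional $\phi$ on $E$ of norm at most one. The contraction
\[
 J\colon L_1(G)\to E,\qquad Jf=(\pi_\alpha(f)\xi_\alpha)_\alpha
\]
satisfies
\[
 \pi(x)Jf=J(\delta_x*f)\qquad\text{and}\qquad\la Jf,\phi\ra=\int fu.
\]
Translation is continuous in $L_1(G)$, so the first identity shows that $\pi$ restricts to an element of $\Rep_r(G)$ on $F=\overline{J(L_1(G))}$, with $\pi(f)Jg=J(f*g)$.

Let $(e_\beta)_\beta$ be an approximate identity for $L_1(G)$ bounded by one. As $F$ is reflexive, we may suppose that $Je_\beta$ converges weakly to some $\xi\in F$ with $\|\xi\|\le1$. Then
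\[
 \la\pi(f)\xi,\phi\ra=\lim_\beta\la J(f*e_\beta),\phi\ra=\int fu\qquad(f\in L_1(G)).
\]
Thus $u=\la\pi(\cdot)\xi,\phi\ra$ in $L_\infty(G)$, and $u\in K$.

The bipolar theorem now yields
\[
 K=\Big\{u\in L_\infty(G):\Big|\int fu\Big|\le\|f\|_*\text{ for all }f\in L_1(G)\Big\}.
\]
Since $\|\cdot\|_*\le\|\cdot\|_1$, this is the unit ball of $\UPF_r(G)^*$, which proves (A).

If $q$ lies between $2$ and $p$, then its dual exponent $s$ lies between $2$ and $r$. By (Q2), we have $\Rep_s(G)\subset\Rep_r(G)$, which proves (B).
\end{proof}

\section{$B_p(G)$ and $A_p(G)$}

The next result completes the proof of (C).

\begin{proposition}\label{mult}
If $u\in B_p(G)$ and $v\in A_p(G)$, then $uv\in A_p(G)$ and $\|uv\|_{A_p}\le\|u\|_{B_p}\|v\|_{A_p}$.
\end{proposition}

\begin{proof}
It suffices to treat $u=\la\pi(\cdot)\xi,\phi\ra\in K$ and $v=\Lambda(f\otimes g)$, and to show that $\|uv\|_{A_p}\le\|f\|\|g\|$. The map $y\mapsto\pi(y)^*\phi$ is norm continuous: this is clear for functionals of the form $\pi(h)^*\psi$ with $h\in L_1(G)$, and these span a dense subspace of $E^*$ by reflexivity. Hence
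\[
 \Xi(y)=f(y)\pi(y^{-1})\xi\qquad\text{and}\qquad\Phi(y)=g(y)\pi(y)^*\phi
\]
define $\Xi\in L_r(G,E)$ and $\Phi\in L_p(G,E^*)$ with $\|\Xi\|\le\|f\|$ and $\|\Phi\|\le\|g\|$. We have
\[
 \Lambda(\tau(\Xi,\Phi))(x)=\int\la\Xi(x^{-1}y),\Phi(y)\ra\,dy
 =\int f(x^{-1}y)g(y)\la\pi(x)\xi,\phi\ra\,dy=u(x)v(x),
\]
where the first equality holds for elementary tensors, and so in general by continuity. Now apply Lemma \ref{trace}.
\end{proof}

Recall that $\PF_r(G)$ is the norm closure of $\lambda(L_1(G))$. Its dual consists of those $u\in L_\infty(G)$ for which $|\int fu|\le c\|\lambda(f)\|$ for some $c$ and all $f$, the least such $c$ being the norm.

\begin{theorem}\label{amen}
Assertion {\rm(D)} holds. In particular, {\rm(E)} holds for amenable $G$.
\end{theorem}

\begin{proof}
Since $\|\lambda(f)\|\le\|f\|_*$, assertions (A) and (C) give contractive inclusions
\[
 \PF_r(G)^*\subset B_p(G)\subset\M(A_p(G)).
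\]
Given a compact set $C$ and $\epsilon>0$, choose $V$ as in (Q3), and put $w=|V|^{-1}\Lambda(1_V\otimes1_{CV})$. Then $w=1$ on $C$, and $\|w\|_{A_p}\le(|CV|/|V|)^{1/p}\le1+\epsilon$.

If $u\in\M(A_p(G))$, and $f\in L_1(G)$ is supported in $C$, then
\[
 \Big|\int fu\Big|=\Big|\int fuw\Big|\le\|\lambda(f)\|\,\|uw\|_{A_p}\le(1+\epsilon)\|\lambda(f)\|\,\|u\|_\M.
\]
As $C$ and $\epsilon$ are arbitrary, $\M(A_p(G))\subset\PF_r(G)^*$ contractively. So the three spaces and their norms agree. The multiplier norm is submultiplicative, whence (E).

If $v\in A_p(G)$ is supported in $C$, then $\|v\|_{A_p}=\|vw\|_{A_p}\le(1+\epsilon)\|v\|_\M$. Together with (C), this gives $\|v\|_{A_p}=\|v\|_{B_p}$ for compactly supported $v$, and such functions are dense in $A_p(G)$.
\end{proof}

\section{Products in $B_p(G)$}

We now let $G$ be arbitrary again.

\begin{definition}
We call $(\pi,E)\in\Rep_r(G)$ {\it liftable} if $E$ can be written as a subquotient $S/T$ of an $L_r$-space $L$ such that $\pi$ is induced by an action $\sigma$ of $G$ on $L$ by invertible linear isometries that preserve $S$ and $T$. We do not require $\sigma$ to be continuous. We define $B_p^\ell(G)$, its norm, and its prospective predual as in Section 2, using liftable representations only.
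\end{definition}

We need an equivariant form of (Q2). The proof is the usual one by stable random variables (\cite{BDK}), carried out canonically. In \cite{GT}, equivariance is obtained from Hardin's theorem (\cite{Har}) instead.

\begin{lemma}\label{stable}
Let $s$ lie between $2$ and $r$, and let $L$ be an $L_s$-space. Then $L$ is a subquotient of an $L_r$-space in such a way that the action of the isometry group of $L$ is induced by an isometric action on that $L_r$-space.
\end{lemma}

\begin{proof}
By duality, we may suppose that $r<s\le2$. The function $\exp(-|z|^s)$ is positive definite on $\mathbb C$, being the characteristic function of a rotation invariant stable variable $Z$, which has a finite $r$-th moment. Taking products and limits, we see that $\exp(-\|\xi\|^s)$ is positive definite on $L$. By the theorems of Bochner and Kolmogorov, there is a unique probability measure $P$ on the cylinder $\sigma$-algebra of the algebraic dual of $L$ such that
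\[
 \int e^{i\operatorname{Re}\omega(\xi)}\,dP(\omega)=e^{-\|\xi\|^s}\qquad(\xi\in L).
\]
The variable $\omega\mapsto\omega(\xi)$ is linear in $\xi$ and is distributed as $\|\xi\|Z$. After normalization, this embeds $L$ isometrically into $L_r(P)$. By uniqueness, $\omega\mapsto\omega\circ U$ preserves $P$ for every invertible isometry $U$ of $L$. Composition with these maps is the required action.
\end{proof}

\begin{theorem}\label{lift}
Let $G$ be any locally compact group. Then:
\begin{enumerate}
\item[\rm(i)] If $u\in B_p^\ell(G)$ and $v\in B_p(G)$, then $uv\in B_p(G)$ and $\|uv\|_{B_p}\le\|u\|_{B_p^\ell}\|v\|_{B_p}$.
\item[\rm(ii)] Assertions {\rm(A)--(E)} hold for the spaces $B_p^\ell(G)$.
\item[\rm(iii)] $B(G)\subset B_p^\ell(G)\subset B_p(G)$ contractively, and $B_p^\ell(G)=B_p(G)$ isometrically if $G$ is amenable or $p=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u=\la\pi(\cdot)\xi,\phi\ra$, where $\pi$ is induced on $E=S/T$ by an action $\sigma$ on $L_r(X)$. Let $v=\la\rho(\cdot)\eta,\psi\ra$, where $\rho$ acts on $F=S'/T'$ with $S'\subset L_r(Y)$. Then $L_r(X,F)=L_r(X,S')/L_r(X,T')$ is a subquotient of the $L_r$-space $L_r(X,L_r(Y))$.

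For a bounded operator $a$ on $L_r(X)$, pairing $a$ with $\tau(\Xi,\Phi)$ gives
\[
 |\la(a\otimes\id_F)\Xi,\Phi\ra|\le\|a\|\|\Xi\|\|\Phi\|
\]
by Lemma \ref{trace}, so that $\|a\otimes\id_F\|\le\|a\|$ on $L_r(X,F)$. The operators $\sigma(x)\otimes\rho(x)$ therefore form a group of contractions, and so of isometries. They induce an isometric action on the $\QSL_r$-space
\[
 H=\overline{S\otimes F}\,/\,\overline{T\otimes F}.
\]
The natural bilinear map $E\times F\to H$ is contractive and equivariant, and its range spans a dense subspace. Hence the action on $H$ is strongly continuous. Its coefficient function at $\tilde\xi\otimes\eta$ and $\tilde\phi\otimes\psi$ is $uv$. This proves (i).

If $\rho$ is induced by an action $\sigma'$ on $L_r(Y)$, then the action on $H$ is induced by $\sigma\otimes\sigma'$. So the norm of $B_p^\ell(G)$ is submultiplicative. The class of liftable representations contains $\lambda$ and is closed under $\ell_r$-sums. The representation on $F$ in the proof of Theorem \ref{dual} is liftable whenever all $\pi_\alpha$ are: take the ultraproduct of the lifted actions. Thus our proofs of (A), (C), and (D) apply unchanged to $B_p^\ell(G)$, and (B) follows from Lemma \ref{stable}. This proves (ii).

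For $p=2$, every representation is liftable, so $B_2^\ell(G)=B_2(G)=B(G)$. Now (iii) follows from (B) and (D).
\end{proof}

\section{Tensor products of $\QSL_r$-spaces}

We finally explain why (E) is left open. Let $E=E_1/E_2$ and $F=F_1/F_2$ with $E_1,F_1\subset L_r(X)$. In the proof of \cite[Theorem 3.1]{Run}, the space $E\otimes F$ is normed as a quotient of $E_1\otimes F_1\subset L_r(X,L_r(X))$. It is then asserted that $\|\id_E\otimes U\|\le\|U\|$ for every operator $U$ on $F$; this is what makes $\pi\otimes\rho$ isometric. The argument would be valid for the norm that $E_1\otimes F$ inherits from $L_r(X,F)$. The quotient norm from $E_1\otimes F_1$ can be larger, however, and the assertion itself is false.

\begin{example}\label{gap}
Let $r=4/3$ and $\zeta=e^{2\pi i/3}$. Define $j\colon\mathbb C^2\to\ell_4^5$ by
\[
 j(s,t)=\big(s,\ t,\ 3^{-1/4}(s+t),\ 3^{-1/4}(s+\zeta t),\ 3^{-1/4}(s+\zeta^2t)\big).
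\]
Then $\|j(s,t)\|^4=2(|s|^2+|t|^2)^2$, so $j(s,t)\mapsto j(s,-t)$ is an isometric involution of $H=j(\mathbb C^2)$. Let $U$ be its adjoint on $F=\ell_r^5/H^\perp$. Let $E=E_1$ be $\ell_{3/2}^2$, embedded into an $L_r$-space as in the proof of Lemma \ref{stable}.

By Fubini's theorem, Runde's norm on $E\otimes F$ is that of $\ell_r^5(E)/(E\otimes H^\perp)$. The dual space is $E^*\otimes H\subset\ell_4^5(E^*)$, where $E^*=\ell_3^2$. If the involution $\id_E\otimes U$ were contractive, it would be isometric, and so would its adjoint. This would mean that
\[
 \sum_{k=0}^2\|a+\zeta^kb\|_3^4=\sum_{k=0}^2\|a-\zeta^kb\|_3^4\qquad(a,b\in\ell_3^2).
\]
Take $a=(1,1)$ and $b=(t,0)$ with $t$ real. All six terms are smooth near $t=1$, except for the term $(1+|1-t|^3)^{4/3}$ on the right, which is not three times differentiable there. So the identity fails, and $\|\id_E\otimes U\|>1=\|U\|$.
\end{example}

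For this presentation of $E$ and $F$, the construction thus fails already for the group of order two. One might hope to repair it by choosing presentations to which the action lifts; Theorem \ref{lift} would then give (E). This works for separable subspaces of $L_r$ when $r$ is not an even integer (\cite{Har}, \cite{GT}; see \cite{Che} for another problem caused by the even exponents). It does not work in general. The following example borrows the orientation of a tree from the standard proof of Kesten's bound for the norm of its adjacency operator.

\begin{example}\label{tree}
Let $r=4$, and let $G$ be the free group on two generators. Its Cayley graph is the $4$-regular tree. Put $\kappa=1/\sqrt{12}$, and let $E$ be $\ell_4(G)$ with the norm given by
\[
 \|f\|_E^4=\sum_{g}|f(g)|^4+4\kappa\sum_{\text{edges }\{g,h\}}|f(g)|^2|f(h)|^2.
\]
Fix an end of the tree, and let $g^+$ be the neighbor of $g$ towards it. Every vertex is of the form $g^+$ for exactly three $g$. With normalized measure on the circle $\mathbb T$, we therefore have
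\[
 \|f\|_E^4=\sum_g\int_{\mathbb T}\big|2^{-1/4}f(g)+6^{-1/4}\theta f(g^+)\big|^4\,d\theta.
\]
So $E$ is a subspace of an $L_4$-space, and left translation defines $(\pi,E)\in\Rep_4(G)$. We claim that $\pi$ is not liftable.

Suppose that $\pi$ is induced on $E=S/T$ by an action $\sigma$ on $L_4(X)$. Let $a_g\in S$ be the representative of $\delta_g$ of norm one. It is unique by strict convexity, so $\sigma(x)a_g=a_{xg}$. We use Clarkson's inequality
\[
 2(\|a\|^4+\|b\|^4)\le\|a+b\|^4+\|a-b\|^4,
\]
in which equality holds if and only if $ab=0$.

Let $g\neq h$ be non-adjacent, and let $c_\pm$ be lifts of $\delta_g\pm\delta_h$, so that $\|c_\pm\|^4=2$. Then $a=\frac12(c_++c_-)$ and $b=\frac12(c_+-c_-)$ represent $\delta_g$ and $\delta_h$, and
\[
 4\le2(\|a\|^4+\|b\|^4)\le\|c_+\|^4+\|c_-\|^4=4.
\]
Hence $a=a_g$, $b=a_h$, and $a_ga_h=0$.

Put $m(g,h)=\int_{\{a_h\ne0\}}|a_g|^4$. This is the fourth power of the distance from $a_g$ to $\{b:ba_h=0\}$. Isometries preserve disjointness, by the equality case above, so $m(xg,xh)=m(g,h)$. For adjacent $g$ and $h$, we average $\|\delta_g+\theta\delta_h\|_E^4\le\|a_g+\theta a_h\|^4$ over $\theta\in\mathbb T$ and obtain
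\[
 \kappa\le\int|a_g|^2|a_h|^2\le\tfrac12\big(m(g,h)+m(h,g)\big).
\]
The four neighbors $s$ of the identity $e$ are pairwise non-adjacent, so $\sum_sm(e,s)\le1$. Since $m(s,e)=m(e,s^{-1})$, summing over $s$ gives $4\kappa\le1$. This is false.
\end{example}

\begin{remark}
Neither example disproves (E), or the existence of some other tensor norm with the properties stated in \cite[Theorem 3.1]{Run}. By Theorem \ref{lift}, a counterexample to (E) would require a non-amenable group and two coefficient functions, neither of which attains its norm on a liftable representation.
\end{remark}

\begin{thebibliography}{B--D--K}
\small

\bibitem[B--D--K]{BDK} {\sc J.\ Bretagnolle}, {\sc D.\ Dacunha-Castelle}, and {\sc J.-L.\ Krivine}, Lois stables et espaces $L^p$. {\it Ann.\ Inst.\ H.\ Poincar\'e Sect.\ B} {\bf 2} (1966), 231--259.

\bibitem[Che]{Che} {\sc Q.\ Cheng}, Kazhdan's property $(T)$ for subspaces and quotients of $L_p$-spaces. arXiv:2609.01447.

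\bibitem[Cow]{Cow} {\sc M.\ Cowling}, An application of Littlewood--Paley theory in harmonic analysis. {\it Math.\ Ann.} {\bf 241} (1979), 83--96.

\bibitem[C--F]{CF} {\sc M.\ Cowling} and {\sc G.\ Fendler}, On representations in Banach spaces. {\it Math.\ Ann.} {\bf 266} (1984), 307--315.

\bibitem[Daw]{Daw} {\sc M.\ Daws}, Arens regularity of the algebra of operators on a Banach space. {\it Bull.\ London Math.\ Soc.} {\bf 36} (2004), 493--503.

\bibitem[Elk]{Elk} {\sc E.\ M.\ Elki\ae r}, Symmetrized pseudofunction algebras from $L^p$-representations and amenability of locally compact groups. arXiv:2411.07710.

\bibitem[E--G]{EG} {\sc W.\ R.\ Emerson} and {\sc F.\ P.\ Greenleaf}, Covering properties and F\o lner conditions for locally compact groups. {\it Math.\ Z.} {\bf 102} (1967), 370--384.

\bibitem[Eym]{Eym} {\sc P.\ Eymard}, L'alg\`ebre de Fourier d'un groupe localement compact. {\it Bull.\ Soc.\ Math.\ France} {\bf 92} (1964), 181--236.

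\bibitem[G--T]{GT} {\sc E.\ Gardella} and {\sc H.\ Thiel}, Group algebras acting on $L^p$-spaces. arXiv:1408.6136.

\bibitem[Har]{Har} {\sc C.\ D.\ Hardin}, Isometries on subspaces of $L^p$. {\it Indiana Univ.\ Math.\ J.} {\bf 30} (1981), 449--465.

\bibitem[Hei]{Hei} {\sc S.\ Heinrich}, Ultraproducts in Banach space theory. {\it J.\ reine angew.\ Math.} {\bf 313} (1980), 72--104.

\bibitem[Her]{Her} {\sc C.\ Herz}, The theory of $p$-spaces with an application to convolution operators. {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 154} (1971), 69--82.

\bibitem[Kwa]{Kwa} {\sc S.\ Kwapie\'n}, On operators factorizable through $L_p$ space. {\it Bull.\ Soc.\ Math.\ France, M\'em.} {\bf 31--32} (1972), 215--225.

\bibitem[Lep]{Lep} {\sc H.\ Leptin}, Sur l'alg\`ebre de Fourier d'un groupe localement compact. {\it C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A} {\bf 266} (1968), 1180--1182.

\bibitem[N--R]{NR} {\sc M.\ Neufang} and {\sc V.\ Runde}, Column and row operator spaces over $\QSL_p$-spaces and their use in abstract harmonic analysis. arXiv:0711.2057.

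\bibitem[Run]{Run} {\sc V.\ Runde}, Representations of locally compact groups on $\QSL_p$-spaces and a $p$-analog of the Fourier--Stieltjes algebra. {\it Pacific J.\ Math.} {\bf 221} (2005), 379--397. Our numbering and comments refer to arXiv:math/0402018.

\end{thebibliography}
\end{document}
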